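\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\bR}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\newcommand{\bn}{\mathbf n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\sI}{\mathsf I}
\newcommand{\sD}{\mathsf D}
\newcommand{\mf}{\mathfrak}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
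\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\HH}{\widehat H}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vr}{V^{\otimes r}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TLB}{TLB}

\begin{document}

\title[Schur-Weyl duality at arbitrary parameters]{Schur-Weyl duality for parabolic Verma modules of quantum $\gl_n$ at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20G42 (primary), 20C08 (secondary)}
\keywords{Verma module, affine Hecke algebra, Temperley-Lieb algebra of type $B$, Demazure module.}

\begin{abstract}
Let $V$ be the natural module and $M$ a scalar parabolic Verma module for quantum $\gl_n$, taken in its mixed form. We prove that the affine Hecke algebra maps onto the endomorphism algebra of $M\ot\Vr$, and we give explicit generators for the kernel. This holds over every commutative ring, for every invertible $q$ and every highest weight. The endomorphism algebra is free, of a rank independent of these parameters. For Verma modules of $\fsl_2$ it is always the Temperley-Lieb algebra of type $B$.
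\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be the natural module for the quantum group of $\gl_n$, and let $M$ be induced from a one-dimensional representation of the parabolic subalgebra with block sizes $\bn=(n_1,\dots,n_d)$. Ordinary Verma modules are the case $\bn=(1,\dots,1)$. The affine Hecke algebra $\HH_r$ acts on $M\ot\Vr$ by $R$-matrices. We show in Theorem \ref{thm:main} that this action yields every endomorphism, and that its kernel is generated by the elements
\[
y_k\;f_S[X_1,\dots,X_k]\;\prod_{b\notin S}\prod_{i=1}^k(X_i-u_b),\qquad S\subseteq\{1,\dots,d\},\quad 1\le k\le r.
\]
Here $y_k$ is the antisymmetriser on $k$ strings, the $u_a$ record the highest weight, and the middle factor is a divided difference of $f_S(t)=\prod_{a\in S}\prod_{0\le i<n_a}(t-q^{-2i}u_a)$. There is no hypothesis on the ground ring, on the unit $q$, or on the highest weight.

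At a root of unity one must choose a form of the quantum group. We use the mixed form \cite{Ga}, which has divided powers of the $E_i$ but not of the $F_i$. Over a field in which $q$ is not a root of unity, this is the usual quantum group. For Lusztig's form the theorem is false (Remark \ref{rem:lusztig}).

Iohara, Lehrer and Zhang \cite{ILZ} proved the case $\bn=(1,1)$ when $q$ is an indeterminate over $\mathbb C$ and the highest weight is an integer $\ell\ge-1$. The algebra is then the Temperley-Lieb algebra of type $B$. Chernyak, Gainutdinov and Saleur \cite{CGS} treated non-integral weights of $\fsl_2$, and at roots of unity a finite dimensional substitute for $M$ of generic weight. The closest result for general $n$ is due to Lacabanne and Vaz \cite{LV}. They proved surjectivity when $q$ and the highest weight are algebraically independent, and identified the image with a semisimple quotient of an Ariki-Koike algebra. For ordinary Verma modules this is a generalised blob algebra \cite{MW}, of which they gave a presentation under hypotheses that include semisimplicity.

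For the enveloping algebra over $\mathbb C$, Brundan and Kleshchev \cite{BK} treated simple projective $M$ by means of a theorem of Vust (see \cite{KP}, and \cite{Do1} for positive characteristic). The case $d=1$ is ordinary quantum Schur-Weyl duality \cite{DPS,Ha}. For ordinary Verma modules, surjectivity is close to the determination of the global quantum differential operators on the flag variety, carried out in \cite{BaK,Ta} under restrictions on the order of $q$. Our relations are analogues of the equations for nilpotent orbit closures that Weyman \cite{We} obtained in characteristic zero.

For general parameters $M$ is neither simple nor projective, and the dimension of the endomorphism algebra could a priori jump. To control it, we filter $M$ in Section \ref{sec:alg} so that the associated graded module is the quantum coordinate ring of the nilradical. This does not depend on the highest weight. Since the nilradical is a staircase-shaped space of matrices, it carries two commuting actions of the Borel subgroup.

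In Section \ref{sec:stair} we use both actions to count invariants, and we prove that invariants extend from the nilradical to all matrices (Theorem \ref{thm:restrict}). The tool is the family of Demazure modules. Their role as standard objects goes back to van der Kallen \cite{vdK}, and classical staircase bimodules were analysed in these terms by Feigin, Khoroshkin and Makedonskyi \cite{FKM}. We derive what is needed in the quantum case from facts in rank one.

In Section \ref{sec:SW} the invariants on all matrices are interpreted as diagrams closed around a pole. We reduce these to the Hecke algebra by an annular evaluation in the spirit of \cite{La,QR}, and then find the kernel by shortening the largest block one step at a time. Section \ref{sec:special} treats special cases.

Throughout, $R$ is a commutative ring with units $q,z_1,\dots,z_d$, and $u_a=z_a^2$. The universal such ring is $\bR=\Z[q^{\pm1},z_1^{\pm1},\dots,z_d^{\pm1}]$, with fraction field $\bK$. We put $p_a=n_1+\dots+n_a$, so that $n=p_d$, and call $\{p_{a-1}+1,\dots,p_a\}$ the $a$-th block.

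\section{The algebras and the modules}\label{sec:alg}

\subsection{Quotients of the affine Hecke algebra}

The algebra $\HH_r$ is generated over $R$ by $T_1,\dots,T_{r-1},X_1^{\pm1}$, subject to the braid relations of type $B$ and $(T_i-q)(T_i+q^{-1})=0$. The elements $X_{i+1}=T_iX_iT_i$ and $X_1$ commute, and symmetric polynomials in $X_1,\dots,X_k$ are central in $\HH_k\subseteq\HH_r$. Put $y_k=\sum_{w\in S_k}(-q)^{-\operatorname{length}(w)}T_w$.

For a polynomial $f(t)$, the divided difference $f[X_1,\dots,X_k]$ is obtained by replacing $t^j$ with the complete symmetric polynomial $h_{j-k+1}(X_1,\dots,X_k)$. It vanishes when the $X_i$ are specialised to distinct roots of $f$. Setting it to zero for $k=0$, we have
\begin{equation}\label{eq:leibniz}
((t-c)f)[X_1,\dots,X_k]=(X_k-c)f[X_1,\dots,X_k]+f[X_1,\dots,X_{k-1}].
\end{equation}

\begin{definition}\label{def:H}
For $S\subseteq\{1,\dots,d\}$ let $f_S(t)=\prod_{a\in S}\prod_{i=0}^{n_a-1}(t-q^{-2i}u_a)$. The algebra $H_r(\bn)$ is the quotient of $\HH_r$ by the two-sided ideal generated by all
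\[
\gamma_{S,k}=y_k\,f_S[X_1,\dots,X_k]\prod_{b\notin S}\prod_{i=1}^k(X_i-u_b),\qquad 1\le k\le r.
\]
\end{definition}

Since $\gamma_{\emptyset,1}=\prod_b(X_1-u_b)$, this is a quotient of an Ariki-Koike algebra, and so is a finitely generated $R$-module. Let $\mathcal P_r(\bn)$ be the set of $d$-multipartitions of $r$ whose $a$-th component has at most $n_a$ rows, and put
\[
\delta_r(\bn)=\sum_{\lambda\in\mathcal P_r(\bn)}\#\{\text{standard tableaux of shape }\lambda\}^2 .
\]
When $n_1\ge2$ we write $\bn^-=(n_1-1,n_2,\dots,n_d)$.

\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item If $n_1\ge2$, then $H_r(\bn^-)$ is a quotient of $H_r(\bn)$.
\item If all $n_a=1$, the elements $\gamma_{S,k}$ with $S=\{1,\dots,n\}$ generate the ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $y_k\in\HH_ry_j$ for $j\le k$. In passing from $\bn^-$ to $\bn$, each $f_S$ is unchanged or acquires a linear factor, so (1) follows from \eqref{eq:leibniz}. For (2), let $b\notin S$. Iterating \eqref{eq:leibniz} gives
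\[
f_S[X_1,\dots,X_k]\prod_{i\le k}(X_i-u_b)=\sum_{j=1}^k(-1)^{k-j}f_{S\cup\{b\}}[X_1,\dots,X_j]\prod_{i<j}(X_i-u_b).
\]
Hence $\gamma_{S,k}$ lies in the ideal generated by the $\gamma_{S\cup\{b\},j}$.
\end{proof}

\subsection{Quantum matrices and staircases}

The algebra $\U_q(\gl_n)$ has generators $E_i,F_i,K_j^{\pm1}$. With $\tilde K_i=K_iK_{i+1}^{-1}$, its comultiplication satisfies
\[
\Delta(E_i)=E_i\ot\tilde K_i+1\ot E_i,\qquad \Delta(F_i)=F_i\ot1+\tilde K_i^{-1}\ot F_i.
\]
The module $V$ has basis $v_1,\dots,v_n$ of weights $\ve_1,\dots,\ve_n$, with $E_iv_{i+1}=v_i$. We write $\Lambda^k$ for its $k$-th quantum exterior power, and $\sigma_k:\Lambda^k\to V^{\ot k}$ for the inclusion. A \emph{wedge module} is a tensor product $\Lambda^{k_1}\ot\dots\ot\Lambda^{k_s}$, and its \emph{degree} is $\sum k_i$. Left and right duals are identified by the pivotal element.

Let $\cO=\bigoplus_m\cO_m$ be the quantum matrix algebra, generated by the matrix coefficients $t_{ij}$ of $V$. Two generators in the same row or column $q$-commute. For $i<k$ and $j<l$, the generators $t_{il}$ and $t_{kj}$ commute, and $t_{ij}t_{kl}-t_{kl}t_{ij}$ is a multiple of $t_{il}t_{kj}$.

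Lusztig's form of the quantum group has two commuting actions on $\cO$, for which the coefficient map $L\boxtimes L^*\to\cO$ of a wedge module is equivariant. We call them the \emph{column} and \emph{row} actions. The element $t_{ij}$ has column weight $\ve_j$ and row weight $-\ve_i$. For a module $Y$ with two such actions, $Y_\Delta$ denotes its restriction along the comultiplication.

\begin{definition}
A \emph{staircase} is a subset $\fs\subseteq\{1,\dots,n\}^2$ that is closed under moving up and to the right. A box $(i,j)\in\fs$ is a \emph{corner} if $(i+1,j)$ and $(i,j-1)$ are not in $\fs$. We let $\cO(\fs)$ be the quotient of $\cO$ by the ideal generated by the $t_{ij}$ with $(i,j)\notin\fs$.
\end{definition}

The relations of $\cO$ show that these $t_{ij}$ already generate the ideal as a left ideal, and that a corner generator $q$-commutes with all generators of $\cO(\fs)$. Removing corners one at a time, we see that the ordered monomials in the $t_{ij}$ with $(i,j)\in\fs$ form a basis of $\cO(\fs)$. The divided powers $E_i^{(s)}$ act on $\cO(\fs)$ through both actions. The main examples are
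\[
\ft_c=\{(i,j):j\ge i+c\}\ \ (0\le c\le n),\qquad
\fu=\fu(\bn)=\{(i,j):i\text{ is in an earlier block than }j\}.
\]

\subsection{The mixed quantum group and its parabolic Verma modules}

Let $\mathcal R$ be the universal $R$-matrix, with the $E_i$ in its first leg. The formula $l(f)=(f\ot1)(\mathcal R)$ defines an algebra homomorphism from $\cO$ to $\U_q(\gl_n)$. The elements $l_{ij}=l(t_{ij})$ satisfy
\[
l_{ij}=0\ \ (i>j),\quad l_{ii}=K_i,\quad l_{i,i+1}=(q-q^{-1})K_iF_i,\quad \Delta(l_{ij})=\sum_kl_{kj}\ot l_{ik}.
\]
The \emph{mixed form} $U$ is the $\Z[q^{\pm1}]$-subalgebra generated by the $E_i^{(s)}$, $K_j^{\pm1}$ and $l_{ij}$. Our $U$-modules are graded by $\Z^n$, we call the degree the weight, and homomorphisms preserve it.

Let $M_\bK$ be the parabolic Verma module of type $\bn$ over $\bK$, with highest weight vector $m_+$ on which $K_i$ acts by $q^{p_{a-1}}z_a$ for $i$ in the $a$-th block. We give $m_+$ the weight $0$. Put
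\[
M_\bR=\bR\,l(\cO)m_+,\qquad M=R\ot_\bR M_\bR .
\]
If $R$ is a field and $q$ is not a root of unity, Lemma \ref{lem:M} shows that $M$ is the usual parabolic Verma module. Every scalar highest weight arises in this way.

We write $\check R$ for the braiding and $\Omega_{M,L}=\check R_{L,M}\check R_{M,L}$. For a wedge module $L$, let
\[
\omega_L=(1\ot\operatorname{ev})(\Omega_{M,L}\ot1):M\ot L\ot L^*\longrightarrow M .
\]
The restrictions of the $\omega_L$ to $m_+\ot L\ot L^*$ induce a map $\pi:\cO_\Delta\to M_\bK$. It preserves weights and commutes with the $E_i^{(s)}$, because $m_+$ is a highest weight vector. For the same reason $\mathcal R$ acts on $m_+\ot L$ through its Cartan factor. Thus, if $f$ has column weight $\nu$, then $\pi(f)=l(f)K_1^{\nu_1}\cdots K_n^{\nu_n}m_+$. Put $F_mM=\pi(\cO_0+\dots+\cO_m)$, with coefficients extended to the ground ring.

\begin{lemma}\label{lem:M}
\begin{enumerate}
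\item $M_\bR$ is stable under $U$. The map $\pi$ sends the ordered monomials in the $t_{ij}$, $(i,j)\in\fu$, to a basis, and it induces isomorphisms $\cO(\fu)_m\cong F_mM/F_{m-1}M$.
\item For a wedge module $L$, the module $M_\bR\ot L$ is generated by $m_+\ot L$ and is stable under $\Omega_{M,L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(i,j)\notin\fu$, then $l_{ij}m_+\in\bR m_+$. Hence $\pi$ maps the kernel of $\cO_m\to\cO(\fu)_m$ into $F_{m-1}M$, and the monomials span. They are independent because $M_\bK$ has the character of $\cO(\fu)_\Delta$. Stability under the $E_i^{(s)}$ follows from the equivariance of $\pi$.

The formula for $\Delta(l_{ij})$ gives the first assertion of (2), by descending induction on weights in $M_\bR$. The second follows, since $\Omega_{M,L}$ commutes with $U$ and maps $m_+\ot L$ into $\pi(\cO)\ot L$.
\end{proof}

Let $T_i$ act on $M\ot\Vr$ by $\check R_{V,V}$ in the $i$-th and $(i+1)$-st copies of $V$, and let $X_1$ act by $\Omega_{M,V}\ot1$. Over $\bK$ this is a representation $\rho$ of $\HH_r$, described as follows.

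\begin{theorem}[{\cite[Theorem A]{LV}}]\label{thm:LV}
Over $\bK$ we have $M\ot\Vr=\bigoplus_{\lambda\in\mathcal P_r(\bn)}S^\lambda\ot M(\lambda)$. Here the $S^\lambda$ are the simple modules of the Ariki-Koike algebra with parameters $u_1,\dots,u_d$, and the $M(\lambda)$ are simple and pairwise non-isomorphic. In particular, the endomorphism algebra has dimension $\delta_r(\bn)$.
\end{theorem}

As $\prod_a(X_1-u_a)$ acts as zero, $X_1^{-1}$ also preserves $M_\bR\ot\Vr$. So $\rho:\HH_r\to\End_U(M\ot\Vr)$ is defined over every $R$. We often omit $\rho$ from the notation.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item All $\gamma_{S,k}$ act as zero.
\item Let $f=f_{\{1,\dots,d\}}$ and $g(t)=(f(t)-f(0))/t$. For $1\le k\le n$, the map $\Omega_{M,\Lambda^k}$ is invertible, and $\sigma_k\Omega_{M,\Lambda^k}^{-1}$ is a unit multiple of $g[X_1,\dots,X_k]\,\sigma_k$.
\end{enumerate}
\end{lemma}

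\begin{proof}
It suffices to work over $\bK$. The image of $y_k$ on $M\ot V^{\ot k}$ is $M\ot\Lambda^k$. It involves only multipartitions whose components are columns, say of lengths $k_a\le n_a$. On such a summand a symmetric polynomial in $X_1,\dots,X_k$ acts by its value on the $k$ distinct elements $q^{-2i}u_a$, $0\le i<k_a$.

If $k_b>0$ for some $b\notin S$, the last factor of $\gamma_{S,k}$ vanishes. Otherwise these elements are roots of $f_S$. This proves (1). For (2), $\Omega_{M,\Lambda^k}$ is a power of $q$ times the restriction of $X_1\cdots X_k$. At distinct roots $c_i$ of $f$ we have $g[c_1,\dots,c_k]=(-1)^kf(0)/(c_1\cdots c_k)$.
\end{proof}

\section{Invariants of staircases}\label{sec:stair}

In this section the ground ring is a field $\kk$, and $q\in\kk^\times$ is arbitrary.

\subsection{Demazure objects}

A \emph{$B$-module} is a $\Z^n$-graded module for the algebra of the $E_i^{(s)}$. Derived functors are taken among locally finite modules, and $\RHom$ refers to $B$. We write $P_i$ for the $i$-th minimal parabolic and $G$ for the whole quantum group. Their modules are the integrable modules for Lusztig's forms. By a \emph{complex} we mean an object of the bounded derived category of finite dimensional modules, and its \emph{weights} are those of its cohomology.

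Write $\nu\ge\mu$ if $\nu-\mu$ is a sum of positive roots, and let $|\nu|$ be the Euclidean norm. A weight is \emph{polynomial} if its entries are non-negative. Let $\Pi_j$ be the set of polynomial weights whose first $j$ entries are positive. For one-dimensional modules, $\RHom(\kk_\mu,\kk_\nu)$ is finite dimensional, and
\begin{equation}\label{eq:tri}
\RHom(\kk_\mu,\kk_\nu)=0\ \text{ unless }\nu\ge\mu,\qquad \RHom(\kk_\mu,\kk_\mu)=\kk .
\end{equation}

Let $\sI_i$ be derived induction from $B$ to $P_i$, followed by restriction to $B$. We use the tensor identity and the standard computation in rank one, which holds for every $\kk$ and $q$ (see \cite{APW,RH,DSY}).
\begin{itemize}
\item[(I1)] $\sI_i$ commutes with tensoring, on either side, by a $P_i$-module.
\item[(I2)] If $\nu_i\le\nu_{i+1}$, then $\sI_i\kk_\nu$ lies in degree $0$, and its weights are those of the root string from $\nu$ to $s_i\nu$, each once. If $\nu_i>\nu_{i+1}$, it lies in degree $1$, and its weights are those strictly between $\nu$ and $s_i\nu$.
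\end{itemize}
In particular $\sI_i$ fixes $P_i$-modules, and it kills $\kk_\nu$ if $\nu_i=\nu_{i+1}+1$. Put $\sD_iC=(\sI_i(C^*))^*$. This functor satisfies (I1), and it kills $\kk_\nu$ if $\nu_{i+1}=\nu_i+1$. By Frobenius reciprocity and duality it is left adjoint to $\sI_i$.

\begin{lemma}\label{lem:D}
For each $\mu\in\Z^n$ there is a complex $D_\mu$, unique up to isomorphism, whose weights have norm at most $|\mu|$ and which satisfies $\RHom(D_\mu,\kk_\nu)=\delta_{\mu\nu}\kk$ for $|\nu|\le|\mu|$. It has the following properties.
\begin{enumerate}
\item If $\mu$ is dominant then $D_\mu=\kk_\mu$. In general $\sD_iD_\mu=D_{\mu'}$, where $\mu'\in\{\mu,s_i\mu\}$ satisfies $\mu'_i\le\mu'_{i+1}$.
\item All weights of $D_\mu$ are $\ge\mu$, and $\mu$ occurs once, in degree $0$.
\item If $\nu$ is polynomial and $\RHom(D_\mu,\kk_\nu)\ne0$, then $\mu$ is polynomial, $\nu\ge\mu$, and $\nu_j=0$ whenever $\mu_j=0$.
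\item If $\mu\in\Pi_j$, then all weights of $D_\mu$ lie in $\Pi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu$ is a minimal weight of a complex $C$, then $\RHom(C,\kk_\nu)=(C_\nu)^*$ by \eqref{eq:tri}. This gives (2) for any complex with the defining properties. By d\'evissage, it follows that $\RHom(D_\mu,C)=C_\mu$ whenever the weights of $C$ have norm at most $|\mu|$. Two candidates for $D_\mu$ are therefore related by a morphism that is an isomorphism in weight $\mu$. Its cone can have no minimal weight, so it is zero.

If $\mu$ is dominant and $\nu>\mu$, then $|\nu|>|\mu|$, so $\kk_\mu$ has the defining properties. Suppose $D_\mu$ exists. By (I2), the weights of $\sD_iD_\mu$ have norm at most $|\mu|$, and for $|\nu|\le|\mu|$ we have
\[
\RHom(\sD_iD_\mu,\kk_\nu)=\RHom(D_\mu,\sI_i\kk_\nu)=(\sI_i\kk_\nu)_\mu=\delta_{\mu'\nu}\kk .
\]
This proves existence and (1).

We prove (3) and (4) by induction on the number of pairs $i<i'$ with $\mu_i<\mu_{i'}$. For dominant $\mu$, (4) is trivial, and (3) follows from the inequalities $\sum_{i\ge j}\nu_i\le\sum_{i\ge j}\mu_i$. Otherwise choose $i$ with $\mu_i<\mu_{i+1}$, so that $D_\mu=\sD_iD_{s_i\mu}$.

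In (3), some weight $\nu'$ of $\sI_i\kk_\nu$ has $\RHom(D_{s_i\mu},\kk_{\nu'})\ne0$. As $\nu'$ is polynomial, so is $\mu$. Suppose $\mu_j=0$, so that $j\ne i+1$. If $j\ne i$, then $\nu_j=\nu'_j=0$. If $j=i$, then $\nu'_{i+1}=0$, which forces $\nu_i=0$ by (I2). The inequality $\nu\ge\mu$ follows from (2) and \eqref{eq:tri}.

In (4), $\sD_i$ preserves the property of having weights in $\Pi_j$ unless $i=j$. In that case $s_i\mu\in\Pi_{j+1}$, and we use $\Pi_{j+1}$ instead.
\end{proof}

Let $\cF$ be the class of complexes that are iterated extensions of the $D_\mu$, without shifts. The characters of the $D_\mu$ are linearly independent, so multiplicities $[C:D_\mu]$ are well defined for $C\in\cF$. For polynomial $\mu$, let $\zeta(\mu)$ be the position of the first zero entry of $\mu$, or $\infty$ if there is none.

\begin{lemma}\label{lem:tensor}
The class $\cF$ is stable under $\sD_i$, $V\ot-$ and $V^*\ot-$. If $\mu$ is polynomial and $D_{\mu'}$ occurs in $V\ot D_\mu$, then $\mu'$ is polynomial and $\zeta(\mu')\in\{\zeta(\mu),\infty\}$.
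\end{lemma}

\begin{proof}
Stability under $\sD_i$ is Lemma \ref{lem:D}(1). The effect of $\sD_i$ on $\zeta$ is to change the value $i+1$ to $i$ and to fix all other values. By (I1), we may therefore assume that $\mu$ is dominant.

Let $[a,b]$ be a maximal interval on which $\mu$ is constant. For $a\le i\le b$, let $V_i$ be the subquotient of $V$ spanned by $v_a,\dots,v_i$. Then $V_a\ot\kk_\mu=D_{\mu+\ve_a}$. For $i<b$, the module $V_{i+1}\ot\kk_\mu$ is a $P_i$-module, and its quotient by $V_i\ot\kk_\mu$ is killed by $\sD_i$. Hence it equals $\sD_i(V_i\ot\kk_\mu)$. So $V\ot\kk_\mu$ is filtered by the modules $V_b\ot\kk_\mu=D_{\mu+\ve_b}$, and the assertion about $\zeta$ is clear for these. In the same way, $V^*\ot\kk_\mu$ is filtered by the $D_{\mu-\ve_a}$.
\end{proof}

The next lemma is the comparison of polynomial and rational cohomology of \cite{Wo,DSY}. We include a proof. For polynomial $\kappa$, let $J_\kappa$ be the part of $\cO(\ft_0)$ of row weight $-\kappa$, with the column action.

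\begin{lemma}\label{lem:inj}
If $C$ has polynomial weights, then $\RHom(C,J_\kappa)=(C_\kappa)^*$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $B'\subset B$ be the Borel subgroup of quantum $GL_1\times GL_{n-1}$, and put $J=\Ind_{B'}^B(\kk_{\kappa_1}\boxtimes J_{(\kappa_2,\dots,\kappa_n)})$. This induction is exact, and it multiplies characters by $\prod_{j>1}(1-e^{\ve_j-\ve_1})^{-1}$. By Frobenius reciprocity, $J$ has the required property. By \eqref{eq:tri}, so has its submodule $J^+$ spanned by the weights with first entry $\ge0$.

Now $J^+$ and $J_\kappa$ both have character $\prod_ih_{\kappa_i}(e^{\ve_i},\dots,e^{\ve_n})$. The module $J_\kappa$ lies in a row weight space of the coordinate ring of $B$, so its socle is $\kk_\kappa$. It therefore embeds in $J^+$, and the two are isomorphic.
\end{proof}

\subsection{Good bimodules}

By a \emph{bimodule} we mean a finite dimensional $B\times B$-module whose column weights, and the negatives of whose row weights, are polynomial. For a bimodule $Y$ and a complex $C$, put
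\[
\Psi_Y(C)=\RHom(C,Y)^* .
\]
Here $\RHom$ is taken for the column action, and the row action makes the result a complex of $B$-modules.

\begin{definition}
A bimodule $Y$ is \emph{good} if $\Psi_Y(D_\mu)\in\cF$ for all $\mu$. We let $\Inv_j(Y)$ be the space of $B$-invariants of $Y_\Delta$ all of whose components have column weight in $\Pi_j$.
\end{definition}

The sub-bimodule generated by an invariant is already generated under either one of the two actions. So an element of $\Inv_j(Y)$ lies in a sub-bimodule with column weights in $\Pi_j$ and row weights in $-\Pi_j$.

\begin{proposition}\label{prop:count}
If $Y$ is good, then $\dim\Inv_j(Y)=\sum_{\mu\in\Pi_j}[\Psi_Y(D_\mu):D_\mu]$.
\end{proposition}

\begin{proof}
Order the finitely many polynomial weights of the relevant degrees as follows. Those in $\Pi_j$ come first. Within each of the two parts, order by increasing norm, and for equal norms let $\nu$ precede $\mu$ when $\nu>\mu$. By Lemma \ref{lem:D}, the weights of $D_\mu$ other than $\mu$ precede $\mu$, and $\RHom(D_\mu,\kk_\nu)=0$ when $\nu$ precedes $\mu$. Thus the $D_\mu^*$ form an exceptional collection.

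Let $\mu$ be the last weight for which $-\mu$ is a row weight of $Y$, and let $N_\mu$ be that row weight space. By d\'evissage and the K\"unneth formula, there is a morphism $Y\to N_\mu\boxtimes D_\mu^*$ which is the identity on this weight space. Replace $Y$ by the fibre of this morphism and repeat. This expresses $Y$ as an iterated extension of complexes $N_\mu\boxtimes D_\mu^*$, one for each $\mu$, with the earlier $\mu$ as subobjects.

The layers of such a semi-orthogonal decomposition are exact functors, and the construction commutes with $\RHom(D_\nu,-)$ for the column action. Since $Y$ is good, it follows that $\RHom(D_\nu,N_\mu)$ lies in degree $0$ and has dimension $[\Psi_Y(D_\nu):D_\mu]$. For $\nu=\mu$, this complex is the $B$-cohomology of $(N_\mu\boxtimes D_\mu^*)_\Delta$.

Let $Y'\to Y$ be the part formed by the layers with $\mu\in\Pi_j$. Then $H^0(B,Y'_\Delta)$ has the asserted dimension and injects into $\Inv_j(Y)$. Conversely, an element of $\Inv_j(Y)$ lies in a sub-bimodule $Y_0$ with row weights in $-\Pi_j$. Every morphism from $Y_0$ to the cone of $Y'\to Y$ is zero, so $Y_0\to Y$ factors through $Y'$.
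\end{proof}

Fix $r$. Let $Y^{[r]}$ be obtained from $Y$ by tensoring the column action on the left with $\Vr$, and the row action on the right with $(\Vr)^*$. Put $Z_j(Y)=\Inv_j(Y^{[r]})$. Then
\begin{equation}\label{eq:Z}
\begin{gathered}
Z_0(Y)=\Hom_B(\Vr,\Vr\ot Y_\Delta),\\
\Psi_{Y^{[r]}}(C)=\Vr\ot\Psi_Y\big((\Vr)^*\ot C\big).
\end{gathered}
\end{equation}
By Lemma \ref{lem:tensor}, $Y^{[r]}$ is good if $Y$ is. The functor $Z_j$ is left exact, and the dimension in Proposition \ref{prop:count} is additive. Hence we have the following.

\begin{corollary}\label{cor:exact}
The functors $Z_j$ are exact on short exact sequences of good bimodules.
\end{corollary}

\subsection{Staircases are good}

Fix a degree $m$, and write $\Psi_\fs$ and $Z_j(\fs)$ for the constructions above applied to $\cO(\fs)_m$. The removal of a corner $(i,j)$ from $\fs$ is a \emph{column move} if columns $j$ and $j+1$ of $\fs$ have equal length. It is a \emph{row move} if rows $i-1$ and $i$ have equal length.

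\begin{lemma}\label{lem:move}
Let $\fs'=\fs\setminus\{(i,j)\}$. For a column move, the map $\cO(\fs)_m\to\cO(\fs')_m$ becomes an isomorphism on applying $\sI_j$ to the column action, and $\Psi_\fs=\Psi_{\fs'}\sD_j$. For a row move, it becomes an isomorphism on applying $\sI_{i-1}$ to the row action, and $\Psi_\fs=\sD_{i-1}\Psi_{\fs'}$.
\end{lemma}

\begin{proof}
The kernel is $\cO(\fs)_{m-1}t_{ij}$. For a column move, $\cO(\fs)$ is a $P_j$-module under the column action, and the kernel is $\cO(\fs)_{m-1}\ot\kk_{\ve_j}$. This is killed by $\sI_j$, by (I1) and (I2). The formula for $\Psi_\fs$ follows by adjunction. For a row move, the kernel is $\kk_{-\ve_i}\ot\cO(\fs)_{m-1}$ under the row action, and the argument is the same.
\end{proof}

\begin{proposition}\label{prop:stair}
Let $\fs$ be a staircase, and let $c\ge0$ be minimal with $\ft_c\subseteq\fs$. Then $\Psi_\fs$ is obtained by composing $\Psi_{\ft_c}$ on both sides with functors $\sD_i$. Moreover
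\[
\Psi_{\ft_c}(D_\mu)=D_{(\mu_{c+1},\dots,\mu_n,0,\dots,0)}
\]
if $\mu$ is polynomial of degree $m$ with $\mu_1=\dots=\mu_c=0$, and $\Psi_{\ft_c}(D_\mu)=0$ otherwise. In particular $\cO(\fs)_m$ is good.
\end{proposition}

\begin{proof}
If two non-empty columns or two non-empty rows have equal length, a move is possible. A staircase admitting no move is therefore some $\ft_{c'}$. No move removes a box of $\ft_c$, so a sequence of moves leads from $\fs$ to $\ft_c$. The first assertion now follows from Lemma \ref{lem:move}.

If $\mu$ is not polynomial, then $\Psi_{\ft_c}(D_\mu)=0$ by Lemma \ref{lem:D}(3). Let $\mu$ be polynomial of degree $m$. Shifting rows down by $c$ identifies the part of $\cO(\ft_c)$ of row weight $-(\kappa,0^c)$ with $J_{(0^c,\kappa)}$. By Lemma \ref{lem:inj}, the $(\kappa,0^c)$-weight space of $\Psi_{\ft_c}(D_\mu)$ is therefore the $(0^c,\kappa)$-weight space of $D_\mu$, and there are no other weights. All weights of $D_\mu$ are $\ge\mu$, so the result is zero unless $\mu=(0^c,\lambda)$.

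If $\lambda$ is dominant, the conditions $\kappa\ge\lambda$ and $|\kappa|\le|\lambda|$ force $\kappa=\lambda$, and the result is $\kk_{(\lambda,0^c)}$ as claimed. For $1\le i<n-c$, removing $(i+1,i+c)$ from $\ft_c\cup\{(i+1,i+c)\}$ is both a column move and a row move. Hence $\Psi_{\ft_c}\sD_{i+c}=\sD_i\Psi_{\ft_c}$, which gives the formula for all $\lambda$.
\end{proof}

\subsection{Extending invariants from the nilradical}

\begin{theorem}\label{thm:restrict}
For $j\in\{0,n\}$, the map $Z_j(\cO_m)\to Z_j(\fu)$ is surjective.
\end{theorem}

\begin{proof}
Let $\mf h_a$ be the union of $\fu$ and the top left square of size $p_a$. Then $\mf h_0=\fu$, and $\mf h_d$ is the full square. We show that $Z_j(\mf h_a)\to Z_j(\mf h_{a-1})$ is surjective. Put $\mf h=\mf h_a$, $p=p_a$ and $c=n_a$. Consider three staircases which agree with $\mf h$ outside the top left square of size $p$. Inside that square:
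\begin{itemize}
\item $\mf a=\mf h_{a-1}$ omits the last $c$ rows;
\item $\mf c$ omits the first $c$ columns;
\item $\mf d$ consists of the boxes that lie in $\ft_c$.
\end{itemize}

We first show that $Z_j(\mf h)\to Z_j(\mf c)$ is surjective. Let $N$ be the kernel of $\cO(\mf h)_m\to\cO(\mf c)_m$. Each column weight of $N$ has a positive entry among the first $c$, while the column weights of $\cO(\mf c)$ have none. We apply Lemma \ref{lem:D}(3). If $\mu$ is not polynomial, or if $\mu_1=\dots=\mu_c=0$, then $\Psi_N(D_\mu)=0$. For all other $\mu$ we have $\Psi_{\mf c}(D_\mu)=0$, so that $\Psi_N(D_\mu)=\Psi_{\mf h}(D_\mu)$. Thus $N$ is good, and Corollary \ref{cor:exact} applies.

We now pass from $\mf c$ to $\mf a$. Let $P$ be the parabolic generated by $P_1,\dots,P_{p-1}$, and write $\widehat Y=\Ind_{B\times B}^{P\times P}Y$. Suppose that one of the two actions on $Y$ extends to $P$. We claim that the evaluation map induces an isomorphism
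\begin{equation}\label{eq:hat}
Z_j(\widehat Y)\cong Z_j(Y).
\end{equation}
By the tensor identity, $\widehat Y_\Delta=\Ind_B^P(Y_\Delta)$. Indeed, both sides are left exact in $Y$, and they agree on outer tensor products, by which $Y$ is copresented. Induction also commutes with $Y\mapsto Y^{[r]}$. So \eqref{eq:hat} for $j=0$ is Frobenius reciprocity.

For $j=n$, apply the same argument to the largest sub-bimodule of $Y^{[r]}$ whose weights for the other action lie in $\pm\Pi_n$. The first action on it still extends to $P$, and it contains $Z_n(Y)$. Inducing it creates no weights outside $\pm\Pi_n$, because $\Pi_n$ is convex and stable under permutations. This proves \eqref{eq:hat}.

The column action on $\cO(\mf a)$, the row action on $\cO(\mf c)$, and both actions on $\cO(\mf h)$ extend to $P$. One passes from $\mf a$ to $\mf d$ by column moves within the square, treating the rows from the bottom up. Likewise one passes from $\mf c$ to $\mf d$ by row moves within the square, treating the columns from left to right. By Lemma \ref{lem:move} and transitivity of induction, the restriction maps from $\cO(\mf a)_m$ and $\cO(\mf c)_m$ to $\cO(\mf d)_m$ become isomorphisms on applying $Y\mapsto\widehat Y$. Together with \eqref{eq:hat}, this gives an isomorphism $Z_j(\mf a)\cong Z_j(\mf c)$ compatible with the maps from $Z_j(\mf h)$.
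\end{proof}

\subsection{Shortening the largest block}

\begin{proposition}\label{prop:short}
Suppose that $n_1\ge2$ and $n_1\ge n_a$ for all $a$. Then, in each degree $m$,
\[
\dim Z_0(\fu(\bn))-\dim Z_n(\fu(\bn))\le\dim Z_0(\fu(\bn^-)),
\]
where the right side refers to $\gl_{n-1}$.
\end{proposition}

\begin{proof}
Take the components of an invariant whose column weight has first entry zero. This defines a map $Z_0(\fu(\bn))\to Z_0(\fu(\bn^-))$ with kernel $Z_1(\fu)$. So it suffices to prove that $Z_1(\fu)=Z_n(\fu)$. By Proposition \ref{prop:count} and \eqref{eq:Z}, we must show that $D_\mu$ does not occur in
\[
\Vr\ot\Psi_\fu(C),\qquad C=(\Vr)^*\ot D_\mu,
\]
when $\mu$ is polynomial and $j=\zeta(\mu)$ satisfies $1<j\le n$.

First, if $\nu$ is polynomial and $D_\nu$ occurs in $C$, then $\nu_j=0$. Otherwise take a counterexample $\nu$ that is minimal for $\le$. By Lemma \ref{lem:D}(3), no other $D_{\nu'}$ occurring in $C$ contributes to $\RHom(C,\kk_\nu)$, which is therefore non-zero. But this complex equals $\RHom(D_\mu,\Vr\ot\kk_\nu)$, which is zero by the same lemma.

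Next suppose that $D_\nu$ occurs in $C$ and that $\Psi_\fu(D_\nu)\ne0$. By Proposition \ref{prop:stair}, where now $c=n_1$, we have $\Psi_\fu(D_\nu)=D_{\nu'}$ for some polynomial $\nu'$. The column weights of $\cO(\fu)$ vanish on the first block. By Lemma \ref{lem:D}(3), $\nu$ is therefore polynomial and vanishes on the first block. We claim that $\zeta(\nu')\ne j$.

If $j>n_1$, then $\nu$ has at least $n_1+1$ zeros among its first $j$ entries. The functors $\sD_i$ never decrease the number of zeros in an initial segment, and $\Psi_{\ft_{n_1}}$ deletes $n_1$ initial zeros. Hence $\zeta(\nu')\le j-n_1$.

If $j\le n_1$, we use that the first $n_1$ rows of $\fu$ have equal length. Thus $\sD_i\Psi_\fu=\Psi_\fu$ for $i<n_1$, and so $\nu'_1\le\dots\le\nu'_{n_1}$. As $j>1$, the first zero of $\nu'$ cannot be in position $j$.

By Lemma \ref{lem:tensor}, every $D_{\mu'}$ occurring in $\Vr\ot D_{\nu'}$ has $\zeta(\mu')\in\{\zeta(\nu'),\infty\}$. Hence $\mu'\ne\mu$.
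\end{proof}

\section{Quantum Schur-Weyl duality}\label{sec:SW}

We continue to work over a field $\kk$, except in Proposition \ref{prop:ring} and Theorem \ref{thm:main}.

\subsection{Closing diagrams around the pole}

By \cite[Theorem 4]{Br}, the $G$-homomorphisms between wedge modules are spanned by double coset diagrams. These consist of splits, followed by a reduced braid, followed by merges. The crossings may all be taken of either sign \cite[\S1]{Br}. Grouping the strands of such a diagram gives the following.

\begin{itemize}
\item[(W)] For wedge modules $L_i,W_j$, the space $\Hom_G(L_1\ot L_2,W_1\ot W_2)$ is spanned by maps
\[
(\tau\ot\tau')(1\ot\check R_{C_{12},C_{21}}\ot1)(\sigma\ot\sigma'),
\]
where the $C_{ij}$ are wedge modules, $\sigma,\sigma'$ map $L_i$ to $C_{i1}\ot C_{i2}$ for $i=1,2$, and $\tau,\tau'$ map $C_{1j}\ot C_{2j}$ to $W_j$ for $j=1,2$. If $L_i$ or $W_j$ is a tensor power of $V$, so are the two modules $C$ attached to it. If $L_1$ is a single exterior power, we may take $C_{11}$ and $C_{12}$ to be single exterior powers.
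\end{itemize}
Similarly, if $W$ is a wedge module of degree $r$, then $\Hom_G(\Vr,W)$ is obtained by composing the finite Hecke algebra with the natural surjection $\tau_W:\Vr\to W$. Likewise $\Hom_G(W,\Vr)$ is obtained from the natural inclusion. The composite $\sigma_k\tau_{\Lambda^k}$ is a unit multiple of $y_k$.

All these maps are defined over $\Z[q^{\pm1}]$. By Lemma \ref{lem:M}(2), the identities of the ribbon calculus used below thus follow by specialisation from those over $\bK$.

For wedge modules $W,L$ put
\[
\Omega_L^W=(1\ot\check R_{L,W})(\Omega_{M,L}\ot1)(1\ot\check R_{L,W})^{-1}\in\End_U(M\ot W\ot L).
\]
In this braid, $L$ passes across $W$, circles the pole $M$, and returns on the same side of $W$. For a $G$-map $\phi:W'\ot L\to W\ot L$, define its \emph{closure}
\[
\cl_L(\phi)=\tr_L\big(\Omega_L^W(1\ot\phi)\big):M\ot W'\longrightarrow M\ot W,
\]
where $\tr_L$ is the right partial quantum trace. Its \emph{degree} is that of $L$. Naturality of the braiding gives the following rules.
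\begin{itemize}
\item[(C1)] Closure commutes with $G$-maps on $W$ and $W'$. It is cyclic, in the sense that $\cl_L((1\ot\tau)\phi)=\cl_{L'}(\phi(1\ot\tau))$ for $\tau:L'\to L$.
\item[(C2)] $\Omega^W_{L\ot L'}=(\Omega_L^W\ot1)\,\Omega_{L'}^{W\ot L}$. Hence $\cl_{L\ot L'}(\phi)=\tr_L(\Omega_L^W\cl_{L'}(\phi))$.
\item[(C3)] $\cl_L(\phi)=(\omega_L\ot1)(1\ot\check R_{L\ot L^*,W}^{-1}\phi^\flat)$, where $\phi^\flat:W'\to W\ot L\ot L^*$ corresponds to $\phi$ under duality.
\end{itemize}
By (C3), the closures over $L$ are exactly the maps $(\omega_L\ot1)(1\ot g)$ with $g:W'\to L\ot L^*\ot W$ a $G$-map. This class is stable under partial traces and under tensoring on the right with an identity. By (C2), a composite of closures of degrees $m$ and $m'$ is then a closure of degree $m+m'$. Note also that $X_1$ is a closure of degree $1$.

\begin{lemma}\label{lem:annular}
If $W$ is a wedge module of degree $r$, every closure $M\ot\Vr\to M\ot W$ lies in $\tau_W\rho(\HH_r)$.
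\end{lemma}

\begin{proof}
We use induction on the degree of $L$, for all $r$ and $W$ at once. Take $\phi:\Vr\ot L\to W\ot L$ as in (W). If $C_{12}$ has degree zero, so has $C_{21}$, and $\phi=\phi_0\ot\psi$. The closed component can then be pulled off $W$. It is an element of $\End_U(M)=\kk$, so $\cl_L(\phi)$ is a multiple of $\phi_0$.

Otherwise $C_{12}\ot C_{22}=V\ot L'$, and by (C1) we may assume that $L=V\ot L'$. By induction, $\cl_{L'}(\phi)=(\tau_W\ot1)h$ for some $h\in\HH_{r+1}$. So (C2) gives
\[
\cl_L(\phi)=\tau_W\tr_V(X'h),\qquad X'=\Omega_V^{\Vr}=T_r\cdots T_1X_1T_1^{-1}\cdots T_r^{-1}.
\]
By \cite[\S3]{La}, $\HH_{r+1}=\HH_rT_r\HH_r+\sum_{s\in\Z}\HH_r(X')^s$, where the first term is absent for $r=0$. The map $\tr_V$ is $\HH_r$-bilinear, and $\tr_V(T_r)$ is a scalar. So is $\tr_V((X')^s)$, since its closed component can be pulled off $\Vr$. Hence $\tr_V(X'h)\in\rho(\HH_r)$.
\end{proof}

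\subsection{Surjectivity}

If $L$ is a wedge module of degree $m$, the coefficient map gives
\begin{equation}\label{eq:coef}
\End_G(\Vr\ot L)=Z_0(L\boxtimes L^*)\longrightarrow Z_0(\cO_m).
\end{equation}
Call $\phi\in\End_G(\Vr\ot L)$ \emph{determinantal} if it factors through a wedge module $\Lambda^n\ot L'$. Such a $\phi$ maps into $Z_n(\cO_m)$.

\begin{lemma}\label{lem:lift}
The images of the maps \eqref{eq:coef} span $Z_0(\cO_m)$, and the images of determinantal maps span $Z_n(\cO_m)$.
\end{lemma}

\begin{proof}
We use standard facts about $q$-Schur algebras \cite{Do2}. The $G\times G$-module $\cO_m$ has a filtration with layers $\nabla(\alpha)\boxtimes\Delta(\alpha)^*$, indexed by partitions in an order refining dominance. Let $L$ be the wedge module whose factors are given by the columns of $\alpha$. There are maps $\Delta(\alpha)\hookrightarrow L\twoheadrightarrow\nabla(\alpha)$. The cokernel of the first has a Weyl filtration, and the kernel of the second has a good filtration. The coefficient map of $L$ lands in the step of $\cO_m$ indexed by $\alpha$, and it induces the corresponding map onto the layer. Both kinds of filtration are preserved by $V\ot-$.

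Let $j\in\{0,n\}$, and let $g\in Z_j(\cO_m)$ lie in the step indexed by $\alpha$. In a $G$-module, $B$-invariants are $G$-invariant. So the image of $g$ in the layer is a $G$-map
\[
\psi:\Vr\ot\Delta(\alpha)\longrightarrow\Vr\ot\nabla(\alpha)
\]
whose image has weights in $\Pi_j$. The dominant weights in $\Pi_j$ form a saturated set. Hence the largest submodule of the target with weights in $\Pi_j$ has a good filtration. It is therefore the quotient of a tilting module $Q$, with weights in $\Pi_j$, by a submodule with a good filtration.

Since $\Ext^1_G$ from a module with a Weyl filtration to one with a good filtration vanishes, $\psi$ factors through $Q$. For the same reason, the two factors extend and lift to maps $\Vr\ot L\to Q\to\Vr\ot L$. Subtract the image of their composite from $g$, and use induction on $\alpha$. If $j=n$, each indecomposable summand of $Q$ is a summand of some $\Lambda^n\ot L'$, so the composite is a sum of determinantal maps.
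\end{proof}

Let $\cE=\End_U(M\ot\Vr)$. By Lemma \ref{lem:M}(2), restriction to $m_+\ot\Vr$ embeds $\cE$ in $\Hom_B(\Vr,M\ot\Vr)$. Let $\cE_m$ consist of the elements whose restriction has values in $F_mM\ot\Vr$. By (C3), closures of degree $m$ lie in $\cE_m$.

\begin{proposition}\label{prop:field}
We have $\rho(\HH_r)=\cE=\Hom_B(\Vr,M\ot\Vr)$ and $\cE_m/\cE_{m-1}\cong Z_0(\cO(\fu)_m)$. Under this isomorphism, $Z_n(\cO(\fu)_m)$ is spanned by the classes of the closures of degree $m$ of determinantal maps.
\end{proposition}

\begin{proof}
The braiding $N\ot\Vr\to\Vr\ot N$ involves only the action of $B$ on $N$. It is thus defined, and natural, for every $B$-module $N$. By Lemma \ref{lem:M}(1) and \eqref{eq:Z}, an element of $\Hom_B(\Vr,F_mM\ot\Vr)$ therefore has a leading term in $Z_0(\cO(\fu)_m)$.

By (C3), the leading term of a closure $\cl_L(\phi)$ of degree $m$ is the image of $\phi$ under \eqref{eq:coef} followed by restriction to $\fu$. These leading terms span, by Lemma \ref{lem:lift} and Theorem \ref{thm:restrict}. The same two results give the assertion about $Z_n$. By induction on $m$, every element of $\Hom_B(\Vr,M\ot\Vr)$ is the restriction of a sum of closures. Now apply Lemma \ref{lem:annular}.
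\end{proof}

\begin{proposition}\label{prop:ring}
Over any $R$, the map $\rho$ is surjective, and $\End_U(M\ot\Vr)$ is free of rank $\delta_r(\bn)$. It is obtained by base change from the endomorphism algebra over $\bR$.
\end{proposition}

\begin{proof}
Let $A$ be the finite free $\bR$-module of weight-preserving maps $\Vr\to M_\bR\ot\Vr$. Taking commutators with the $E_i^{(s)}$ defines a map $\partial:A\to A''$ to a finite free module. After any base change, its kernel is $\Hom_B(\Vr,M\ot\Vr)$. Choose a finite free module $A'$ and a map $A'\to A$ whose image is the image $I$ of $\HH_r$.

By Proposition \ref{prop:field}, the complex $A'\to A\to A''$ is exact in the middle over every field. The ranks of the two maps are lower semicontinuous on $\operatorname{Spec}\bR$ and have constant sum, so both are constant. As $\bR$ is a domain, both cokernels are projective. Hence $I=\ker\partial$ is a direct summand of $A$, and $R\ot I=\ker(R\ot\partial)$ for every $R$.

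The endomorphism algebra over $R$ lies between these two equal modules. The module $I$ has rank $\delta_r(\bn)$ by Theorem \ref{thm:LV}. It is free, since finitely generated projective modules over a Laurent polynomial ring over $\Z$ are free \cite{Sw}.
\end{proof}

\subsection{The kernel}

\begin{lemma}\label{lem:det}
Let $f'$ be a monic polynomial of degree $n-1$, and let $\cK\subseteq\cE$ be the two-sided ideal generated by the $y_kf'[X_1,\dots,X_k]$, $1\le k\le r$. Then every closure of degree $m$ of a determinantal map lies in $\cK+\cE_{m-1}$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_1\phi_2$ with $\phi_1:\Lambda^n\ot L'\to\Vr\ot L$. By (W), we may assume that
\[
\phi_1=\big(h(\sigma_k\ot1)\ot\tau\big)\,(1\ot\beta\ot1)\,(\sigma\ot\sigma'),\qquad \beta=\check R_{\Lambda^{n-k},V^{\ot(r-k)}}.
\]
Here $h$ lies in the finite Hecke algebra, and
\[
\sigma:\Lambda^n\to\Lambda^k\ot\Lambda^{n-k},\qquad \sigma':L'\to V^{\ot(r-k)}\ot C,\qquad \tau:\Lambda^{n-k}\ot C\to L.
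\]
The wedge module $C$ has degree $m-n+k$. Put $\chi=\cl_C((1\ot\sigma')\phi_2(1\ot\tau))$. By (C1) and (C2),
\[
\cl_L(\phi)=h(\sigma_k\ot1)\,\tr_{\Lambda^{n-k}}\Big((1\ot\beta)\big(\Omega^{\Lambda^k}_{\Lambda^{n-k}}\,\sigma\ot1\big)\chi\Big).
\]
Again by (C2), we have
\[
(\Omega_{M,\Lambda^k}\ot1)\,\Omega^{\Lambda^k}_{\Lambda^{n-k}}\,\sigma=\sigma\,\Omega_{M,\Lambda^n},
\]
and $\Omega_{M,\Lambda^n}$ is a scalar because $\Lambda^n$ is one-dimensional. The operator $\Omega_{M,\Lambda^k}^{-1}$ may be taken outside the trace. Hence
\[
\cl_L(\phi)=h\,(\sigma_k\Omega_{M,\Lambda^k}^{-1}\ot1)\,\psi,
\]
where $\psi:M\ot\Vr\to M\ot\Lambda^k\ot V^{\ot(r-k)}$ is a closure of degree $m-n+k$.

If $k=0$, this lies in $\cE_{m-1}$. If $k\ge1$, Lemma \ref{lem:generic}(2) shows that it is a multiple of $h\,g[X_1,\dots,X_k](\sigma_k\ot1)\psi$, where $g$ is monic of degree $n-1$. By Lemma \ref{lem:annular}, $(\sigma_k\ot1)\psi\in y_k\rho(\HH_r)$. Replacing $g$ by $f'$ therefore gives an element of $\cK$. The difference $(g-f')[X_1,\dots,X_k]$ is a polynomial in the $X_i$ of degree less than $n-k$, so it is a sum of closures of degree less than $n-k$. The replacement thus changes $\cl_L(\phi)$ by an element of $\cE_{m-1}$.
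\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be any commutative ring, let $q,z_1,\dots,z_d\in R$ be any units, and let $\bn$ be any composition of $n$. For every $r\ge0$, the representation $\rho$ induces an isomorphism
\[
H_r(\bn)\stackrel{\sim}{\longrightarrow}\End_U(M\ot\Vr).
\]
Both algebras are free $R$-modules of rank $\delta_r(\bn)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generic}(1) and Proposition \ref{prop:ring}, the map is a well defined surjection onto a free module of rank $\delta_r(\bn)$, and it is compatible with base change. Over $\bR$ its kernel is thus a finitely generated direct summand. So it suffices to prove that
\begin{equation}\label{eq:bound}
\dim_\kk H_r(\bn)\le\delta_r(\bn)
\end{equation}
over every field $\kk$. Both sides are unchanged by permuting the pairs $(n_a,u_a)$, so we assume that $n_1$ is the largest part. We use induction on $d$. For $d=0$, the algebra $H_r(\bn)$ is $\kk$ if $r=0$ and zero otherwise, so \eqref{eq:bound} holds. Let $\bn'=(n_2,\dots,n_d)$, with parameters $u_2,\dots,u_d$.

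Suppose first that $n_1\ge r$. We use a filtration of the kind introduced in \cite{DJM}. Let $\varpi_j=\prod_{i\le j}(X_i-u_1)$, and let $I_j$ be the ideal of $H_r(\bn)$ that it generates, with $I_{r+1}=0$. The element $\varpi_j$ is central in the parabolic subalgebra $\HH_j\ot\HH_{r-j}$. Over this subalgebra, $\HH_r$ is free of rank $\binom rj$ on either side.

If $1\notin S$, the element $\gamma_{S,k}$ for $\bn$ is $\varpi_k$ times the element $\gamma_{S,k}$ for $\bn'$. Hence, in $H_r(\bn)$, the element $\varpi_j$ annihilates the kernel of $\HH_j\to H_j(\bn')$. Also $\varpi_j(X_{j+1}-u_1)\in I_{j+1}$ for $j<r$, and the quotient of $\HH_{r-j}$ by $X_1-u_1$ has dimension $(r-j)!$. Therefore
\[
\dim H_r(\bn)=\sum_{j=0}^r\dim I_j/I_{j+1}\le\sum_{j=0}^r\binom rj^2(r-j)!\;\delta_j(\bn')=\delta_r(\bn).
\]
The last equality holds because the first component of a multipartition is now unrestricted.

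We conclude by descending induction on $n_1$. Suppose that \eqref{eq:bound} holds for $\bn$, where $n_1\ge2$ is the largest part. Then $H_r(\bn)=\cE$. Let $f'$ be the polynomial $f_{\{1,\dots,d\}}$ for $\bn^-$, and let $\cK$ be as in Lemma \ref{lem:det}. By Lemma \ref{lem:rel}(1), $H_r(\bn^-)$ is a quotient of $\cE/\cK$. By Lemma \ref{lem:det} and Proposition \ref{prop:field}, the image of $\cK\cap\cE_m$ in $\cE_m/\cE_{m-1}$ contains $Z_n(\cO(\fu)_m)$. Proposition \ref{prop:short} now gives
\begin{align*}
\dim H_r(\bn^-)&\le\sum_m\big(\dim Z_0(\cO(\fu)_m)-\dim Z_n(\cO(\fu)_m)\big)\\
&\le\sum_m\dim Z_0\big(\cO(\fu(\bn^-))_m\big).
\end{align*}
The last sum is $\delta_r(\bn^-)$, by Propositions \ref{prop:field} and \ref{prop:ring} for $\gl_{n-1}$. This proves \eqref{eq:bound}.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Verma modules}

Theorem \ref{thm:main} and Lemma \ref{lem:rel}(2) give a presentation which extends the generalised blob algebras to all parameters.

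\begin{corollary}\label{cor:verma}
Let $M$ be an ordinary Verma module of any highest weight, and let $f(t)=\prod_{a=1}^n(t-u_a)$. Then $\End_U(M\ot\Vr)$ is the quotient of $\HH_r$ by the relations
\[
y_k\,f[X_1,\dots,X_k]=0,\qquad 1\le k\le\min(r,n+1).
\]
It is free of rank $\sum_{r_1+\dots+r_n=r}\binom{r}{r_1,\dots,r_n}^2$.
\end{corollary}

At the other extreme, suppose that all $n_a\ge r$. Then $\delta_r(\bn)=d^rr!$, so the endomorphism algebra is the whole Ariki-Koike algebra, again for all parameters.

\subsection{The Temperley-Lieb algebra of type $B$}

Let $n=d=2$, and put $e_i=T_i-q$. Then $e_1=-qy_2$ and $e_1X_1e_1=-qe_1(X_1+X_2)$. The relations of Corollary \ref{cor:verma} become
\[
(X_1-u_1)(X_1-u_2)=0,\qquad e_1X_1e_1=-q(u_1+u_2)e_1,\qquad y_3=0 .
\]
For $(u_1,u_2)=(Q,-Q^{-1})$ these define the algebra $\TLB_r(q,Q)$ of \cite{GL,ILZ}. Rescaling $X_1$ rescales $u_1$ and $u_2$ together. The $\fsl_2$-Verma module $M(\ell)$ of highest weight $q^\ell$ corresponds to $z_1/z_2=q^{\ell+1}$.

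\begin{corollary}
Let $R$ be any commutative ring containing $\sqrt{-1}$, and let $q\in R$ be any unit. For all $\ell\in\Z$,
\[
\End_U(M(\ell)\ot\Vr)\cong\TLB_r(q,\sqrt{-1}\,q^{\ell+1}).
\]
Over the ground field of \cite{ILZ}, the functor constructed there from $\mathcal{TLB}(q,q^{\ell+1})$ to the category of the modules $M(\ell)\ot\Vr$ is an equivalence for all $\ell\in\Z$.
\end{corollary}

\begin{proof}
The first statement follows from the preceding discussion. In both categories of the second, morphisms between the objects indexed by $r$ and $s$ vanish if $r+s$ is odd. If $r+s=2N$, bending strings identifies them with the endomorphisms of the object indexed by $N$, compatibly with the functor. These endomorphism algebras have dimension $\binom{2N}{N}$, by \cite{ILZ} and Corollary \ref{cor:verma} respectively. The functor is surjective on them by Theorem \ref{thm:main}, and hence bijective.
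\end{proof}

\begin{remark}\label{rem:lusztig}
The mixed form cannot be replaced by Lusztig's form. Let $n=d=2$, and let $R$ be a field in which $q^2$ has finite order $e\ge2$. In $M=M(\ell)$, the vector $F^em_+$ is non-zero and is killed by all $E^{(s)}$, $s\ge1$. So there is a $B$-map $V^{\ot e}\to M\ot V^{\ot e}$ which sends $v_2^{\ot e}$ to $F^em_+\ot v_1^{\ot e}$ and kills the other weight spaces. By Proposition \ref{prop:field}, it comes from a non-zero element of $H_e(1,1)$.

The natural map from $M$ to Lusztig's Verma module $M^{\mathrm{Lus}}$ kills $F^em_+$, since $F^e=[e]!\,F^{(e)}=0$ there. Hence this element kills $m_+\ot V^{\ot e}$, which generates $M^{\mathrm{Lus}}\ot V^{\ot e}$. The Temperley-Lieb algebra of type $B$ therefore does not act faithfully on that module.
\end{remark}

\end{document}
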